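# Groups definable in tame pairs embed in o-minimal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriou proved that a strongly large group definable in a tame expansion of an o-minimal structure is o-minimal. For dense pairs, Mann pairs and similar expansions we remove the largeness hypothesis. Every definable group embeds definably in an o-minimal group, and is the product of a small set and a locally o-minimal normal subgroup. When the o-minimal structure is a real closed field, we deduce the conjecture of Eleftheriou, Günaydın and Hieronymi on definable groups for these pairs. We also extend Eleftheriou's theorem itself to geometric structures, with no topological hypothesis.

## 1. Introduction

Let $\mathcal M$ be an $L$-structure and $\mathcal N$ an expansion of it. "Definable" means definable in $\mathcal N$, and "$L$-definable" means definable in $\mathcal M$, both with parameters. We write $L_B$ to specify the parameters. The symbols $\operatorname{dcl}$ and $\dim$ refer to $\mathcal M$.

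### Setting

Except in Section 2 and Theorem C, $\mathcal M$ is an o-minimal expansion of an ordered group with a constant $1>0$, the set $P\subseteq M$ is dense, and $\mathcal N=(\mathcal M,P)$ is $\kappa$-saturated for a large $\kappa$. A $\bigvee$-definable set is a union of fewer than $\kappa$ definable sets. A parameter set $B$ is *free* if $B\setminus P$ is $\operatorname{dcl}$-independent over $P$. We assume:

1. **(I)** No image of a power of $P$ under an $L$-definable map contains an interval.
2. **(II)** Every $B$-definable set is a Boolean combination of sets defined by $\exists z\in P^m\,\varphi(x,z)$, with $\varphi$ an $L_B$-formula.
3. **(III)** If $B$ is free, the closure of a $B$-definable set is $L_B$-definable.
4. **(IV)** Every definable subset of $P^m$ is a finite union of sets $Y\cap Q$, with $Y$ $L$-definable and $Q$ $\emptyset$-definable.

Conditions (I)–(III) are those of [EGH], where they are verified for the following structures. Condition (IV) is also known for each of them:

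- dense pairs of o-minimal structures [D1, Theorem 2];
- the real field with a dense multiplicative group that has the Mann property and whose $p$-th powers have finite index, with its elements named ([BEG, Corollary 57]; see [E3, §3]);
- expansions by a dense independent set [DMS, §2].

We write $\operatorname{ldim}$ for the large dimension of [EGH]. A definable set is *small* if its large dimension is at most $0$.

### Previous results

The main theorem of [E1] says that a definable group is definably isomorphic to an $L$-definable group if and only if it is definably isomorphic to a *strongly large* group $G$, meaning $\operatorname{ldim}G=\dim\operatorname{cl}(G)$. It assumes that open definable sets are $L$-definable and that $\mathcal N$ has a compatible dimension (see Section 2). This covers all groups when $P$ is independent [E1]. In a dense pair it does not even cover $P\times M$.

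The other known results are local or concern special groups.

- The group law is locally $L$-definable on suitable cones [EGH].
- Small groups in dense pairs of real closed fields are locally algebraic [BM].
- Groups in weakly o-minimal non-valuational structures are dense subgroups of o-minimal groups [E2]. This bears on groups with domain in $P^n$ in a dense pair.
- Definable subgroups of full dimension in $L$-definable groups are $L$-definable [BV].

There are embedding theorems for fields with generic derivations [PPP, PPR]. Applied to a dense pair of real closed fields, they give an embedding defined using a derivation, rather than in the pair. For stable pairs, see [BlM].

The following was proposed in [EGH] as the goal of the theory. It is proved in [E1] for strongly large groups.

**Conjecture.** For every definable group $G$ there are a $\bigvee$-definable group $U$, a surjective homomorphism $\tau:U\to G$, and an exact sequence
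$$1\to \mathcal B\to U\to K\to1,$$
where $\mathcal B$ is $\bigvee$-definable in $L$ with $\dim\mathcal B=\operatorname{ldim}G$, the group $K$ is definable and small, and all maps are $\bigvee$-definable.

### New results

**Theorem A.** Assume (I)–(IV). Every definable group $G$ is definably isomorphic to a subgroup of an $L$-definable group $\bar G$. After identifying $G$ with this subgroup, we have $G=XH$, where $X$ is a small definable set and $H$ is a normal subgroup of $G$ that is $\bigvee$-definable in $L$, with $\dim H=\operatorname{ldim}G$.

**Theorem B.** Assume (I)–(IV). If $\mathcal M$ is a real closed field, possibly with constants, the Conjecture holds for every definable group. In particular, it holds for dense pairs of real closed fields and for the Mann pairs above. In a dense pair of arbitrary o-minimal structures, it holds for every group definable over $P$.

**Theorem C.** Let $\mathcal M$ be any geometric structure, and let $\mathcal N$ be an expansion with a compatible dimension $\operatorname{ldim}$. Let $G$ be a definable group with $\operatorname{ldim}G=k$. Suppose $\operatorname{ldim}(G\setminus Y)<k$ for some $L$-definable $Y$ of dimension $k$. Then $G$ is definably isomorphic to an $L$-interpretable group, and to an $L$-definable group if $\mathcal M$ is o-minimal.

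Taking $Y=\operatorname{cl}(G)$ in Theorem C gives the main theorem of [E1]. In Theorem B the kernel of $\tau$ is contained in a small set, but we do not claim that it is discrete. We do not settle the Conjecture outside the cases listed in Theorem B.

## 2. Germs and the proof of Theorem C

In this section $\mathcal M$ is geometric: algebraic closure has exchange, and $\exists^\infty$ is eliminated. A *compatible dimension* is a map $\operatorname{ldim}$ from definable sets to $\mathbb N\cup\{-\infty\}$ with the following properties:

- it extends $\dim$, and equals $-\infty$ only on $\emptyset$;
- it takes finite unions to maxima and is invariant under definable bijections;
- it is definable in families, and additive when fibres have constant dimension;
- **(D)** a definable map on a nonempty $L$-definable set $Y$ agrees with an $L$-definable map outside a set of large dimension $<\dim Y$.

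In [E1], (D) is assumed for $Y=M^n$. For o-minimal $\mathcal M$ this is equivalent, by cell decomposition.

We use germs, as in the Weil–Hrushovski group chunk theorem. Let $V\ne\emptyset$ be $L$-definable. An $L$-definable $V'\subseteq V$ is *thick* if $\dim(V\setminus V')<\dim V$. Let $\operatorname{Bir}(V)$ be the group of $L$-definable bijections between thick subsets of $V$, modulo agreement on a thick subset. In $L$-definable families of maps, membership in $\operatorname{Bir}(V)$, equality and composition are $L$-definable conditions.

**Lemma 2.1.** Let $G$ be a group with a proper left-invariant ideal of subsets, to which "almost everywhere" (a.e.) refers. Let $j:G\to M^n$ be injective and let $V\subseteq M^n$ be nonempty and $L$-definable. Assume:

1. for $L$-definable $Y$, the set $j^{-1}(Y)$ lies in the ideal if and only if $\dim(Y\cap V)<\dim V$;
2. for each $g\in G$ there is an $L$-definable $f_g$ with $f_g(j(x))=j(gx)$ a.e.

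Then $g\mapsto[f_g]$ is an injective homomorphism $\theta:G\to\operatorname{Bir}(V)$.

*Proof.* By (1), an $L$-definable condition holds at $j(x)$ for almost every $x$ exactly when it holds on a thick subset of $V$. Apply this to the conditions $f_g(v)\in V$, $f_g(f_h(v))=f_{gh}(v)$ and $f_1(v)=v$. It follows that $f_g$ and $f_{g^{-1}}$ restrict to inverse bijections between thick sets, and that $\theta$ is a homomorphism. If $\theta(g)=1$, then $j(gx)=j(x)$ for some $x$, so $g=1$. ∎

*Proof of Theorem C.* Applying (D) to a characteristic function gives an $L$-definable $V$ with $\operatorname{ldim}(G\triangle V)<k$. By (D) on $V^2$, multiplication agrees with an $L$-definable map $F$ outside a set of large dimension $<2k$. Use the ideal generated by the sets of large dimension $<k$. Then
$$G_0=\{a\in G\cap V: F(a,x)=ax\text{ a.e.}\}$$
is almost all of $G$. Hence $G_0\cap gG_0^{-1}\neq\emptyset$ for every $g$, that is, $G=G_0G_0$. So Lemma 2.1 applies with $j$ the inclusion.

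Let $W$ be the $L$-definable set of $t\in V$ for which $F(t,\cdot)$ represents an element $[t]$ of $\operatorname{Bir}(V)$. Then $G_0\subseteq W$, and $\theta(a)=[a]$ for $a\in G_0$. Let $\Gamma$ consist of those $\gamma\in\operatorname{Bir}(V)$ such that, for all $t$ in a thick set,
$$t,\gamma(t)\in W\quad\text{and}\quad\gamma\,[t]=[\gamma(t)].$$

For $\gamma=\theta(g)$ this condition holds for almost every $t\in G$, so $\theta(G)\subseteq\Gamma$. Conversely, given $\gamma\in\Gamma$, we can choose such a $t$ with $t,\gamma(t)\in G_0$, because $\operatorname{ldim}(V\setminus G_0)<k$. Then $\gamma=[\gamma(t)][t]^{-1}\in\theta(G)$.

Thus $\Gamma=\theta(G)\subseteq\{[s][t]:s,t\in W\}$. The condition $[s][t]\in\Gamma$ is $L$-definable, so $\Gamma$ is $L$-interpretable. The formula $\theta(ab)=[a][b]$, for $a,b\in G_0$, shows that $\theta$ is definable. Finally, groups interpretable in o-minimal structures are definably isomorphic to definable groups [EPR]. ∎

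## 3. The embedding

From now on assume (I)–(IV). Put $\operatorname{rk}(a/B)=\dim(a/BP)$. We use two results of [EGH], recalled in [E1, §2.4]:

- $\operatorname{ldim}$ is a compatible dimension;
- if $X$ is $B$-definable, then $\operatorname{ldim}X=\max_{a\in X}\operatorname{rk}(a/B)$.

Every parameter set $A$ lies in $\operatorname{dcl}(B)$ for some free $B\subseteq A\cup P$. Hence (III) implies that open and closed definable sets are $L$-definable. Applied to singletons, it gives $\operatorname{dcl}_{\mathcal N}(B)=\operatorname{dcl}(B)$ for free $B$, and therefore $\operatorname{dcl}_{\mathcal N}(A)\subseteq\operatorname{dcl}(AP)$ for every $A$.

Suppose $(Z_g)$ is a $\emptyset$-definable family whose members are $L$-definable. By compactness and elimination of imaginaries in $\mathcal M$, there are an $L_\emptyset$-definable family $(Y_w)$ and a $\emptyset$-definable map $c$ with $Z_g=Y_{c(g)}$. We call $c(g)$ the *code* of $Z_g$.

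Fix a definable group $G$ and put $k=\operatorname{ldim}G$. Naming a finite free set preserves our assumptions, so we may assume that $G$ is $\emptyset$-definable. Call $g\in G$ *generic over $B$* if $\operatorname{rk}(g/B)=k$. Every element of $G$ has rank at most $k$, so compactness gives an $L_\emptyset$-definable $f$ with
$$G\subseteq f(P^m\times M^k).\tag{1}$$
Here finitely many maps have been merged into one, using equality patterns among extra $P$-coordinates.

### Coordinates

Let $c(g)$ be the code of the closure of $f^{-1}(g)\cap(P^m\times M^k)$, and replace $G$ by its image under $g\mapsto(g,c(g))$. We now have a $\emptyset$-definable surjection $h:J\to G$, with $J\subseteq P^m\times M^k$, such that $\operatorname{cl}(h^{-1}(g))$ is $L_g$-definable for every $g$.

If $g$ is generic over $B$ and $h(p,x)=g$, then $\operatorname{rk}(x/B)=k$, since $g\in\operatorname{dcl}(xP)$.

**Lemma 3.1.** Let $B$ be free and let $u:G\to M^l$ be $B$-definable. There are $L_B$-definable maps $u_1,\dots,u_r$ such that $u(g)\in\{u_1(g),\dots,u_r(g)\}$ outside a set of large dimension $<k$.

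*Proof.* Let $g$ be generic over $B$ and put $e=u(g)$. By saturation there is $z\in h^{-1}(g)$ with
$$\dim(z/Bge)=\dim\operatorname{cl}(h^{-1}(g)).$$
The right side is at least $\dim(z/Bg)$, so $z$ and $e$ are $\operatorname{dcl}$-independent over $Bg$. The set $Bz$ is free, so $e\in\operatorname{dcl}_{\mathcal N}(Bz)=\operatorname{dcl}(Bz)$. Therefore $e\in\operatorname{dcl}(Bg)$.

Every non-generic element lies in a $B$-definable set of large dimension $<k$. Now apply compactness. ∎

### An invariant ideal

For definable $X\subseteq G$, let $\operatorname{supp}X$ be the set of points all of whose box neighbourhoods meet $X$ in large dimension $k$. This set is closed and definable, hence $L$-definable. It contains every point of $X$ that is generic over the parameters of $X$, because boxes with corners in $P$ form a basis. So
$$\operatorname{ldim}(X\setminus\operatorname{supp}X)<k.$$

Put $d=\dim\operatorname{supp}G$, and call $X$ *negligible* if $\dim\operatorname{supp}X<d$. Equivalently, $X$ lies in the union of a set of large dimension $<k$ and an $L$-definable set of dimension $<d$.

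Negligible sets form a proper ideal, to which "a.e." refers in the rest of this section. The ideal is left-invariant, by the second description and Lemma 3.1 applied to the translations $\lambda_g:x\mapsto gx$. It is definable in families, since an $L$-definable set has dimension at least $d$ exactly when some projection to $d$ coordinates has interior.

For definable $X\subseteq G$ and $L$-definable $Y$,
$$X\cap Y\text{ is negligible}\iff\dim(Y\cap\operatorname{supp}X)<d.\tag{2}$$
The implication from right to left follows from the second description. For the converse, suppose $Y\cap\operatorname{supp}X$ has dimension $d$. Then so does its interior relative to $\operatorname{supp}X$, and this interior lies in $\operatorname{supp}(X\cap Y)$.

### An invariant partition

By a *partition* we mean a finite $\emptyset$-definable partition of $G$. A definable subset of $G$, or map on $G$, is *$\mathcal Q$-regular* if on each piece of the partition $\mathcal Q$ it agrees a.e. with an $L$-definable set or map.

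**Lemma 3.2.** Every definable subset of $G$, and every definable map on $G$, is $\mathcal Q$-regular for some partition $\mathcal Q$.

*Proof.* By Lemma 3.1 it suffices to treat a set $X$, defined over a free $B$. Put $X'=h^{-1}(X)$.

For $p\in P^m$, (D) shows that the fibre $X'_p\subseteq M^k$ differs from an $L$-definable set $Y$ by a set of large dimension $<k$. We may replace $Y$ by the closure of its interior. This is the set of points all of whose box neighbourhoods meet $X'_p$ in large dimension $k$. It is closed and $Bp$-definable, hence $L_{Bp}$-definable.

By compactness and (IV), there are a finite $\emptyset$-definable partition $P^m=\bigsqcup R_i$ and $L$-definable sets $Y_i\subseteq M^{m+k}$ such that
$$\operatorname{ldim}\big(X'_p\triangle (Y_i)_p\big)<k\qquad(p\in R_i).$$
Enlarge $B$ so that it defines the $Y_i$.

For $g\in G$, let $i=i(g)$ be least such that $Z_g=h^{-1}(g)\cap(R_i\times M^k)$ is nonempty, and put $C_g=\operatorname{cl}(Z_g)$. Suppose $g$ is generic over $B$. Every $(p,x)\in Z_g$ has $\operatorname{rk}(x/Bp)=k$. Hence $Z_g\subseteq Y_i$ if $g\in X$, and $Z_g\cap Y_i=\emptyset$ otherwise. Since $Z_g$ is dense in $C_g$,
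$$g\in X\iff\dim(C_g\cap Y_{i(g)})=\dim C_g.$$

The right side is an $L$-definable condition on $i(g)$ and the code of $C_g$. These are $\emptyset$-definable functions of $g$. Lemma 3.1, applied to them over $\emptyset$, gives the partition. ∎

We need one partition that works for all translations and also for the translates of its own pieces. Repeated refinement need not terminate, so we use infima instead.

**Lemma 3.3.** A $\emptyset$-definable family $(X_t)$ of $\mathcal Q$-regular sets has a supremum and an infimum in the Boolean algebra of all definable subsets of $G$ modulo negligible sets. Both are represented by $\emptyset$-definable $\mathcal Q$-regular sets. The same holds with parameters.

*Proof.* It suffices to treat suprema. For $Q\in\mathcal Q$, let $O_Q$ be the union of all open boxes $\beta$ such that $\beta\cap Q\subseteq X_t$ a.e. for some $t$. This set is open and definable, hence $L$-definable. We show that $\bigcup_Q(O_Q\cap Q)$ is the supremum.

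Suppose $X_t$ agrees a.e. on $Q$ with the $L$-definable set $Y$. Then $O_Q$ contains the interior of $Y\cap\operatorname{supp}G$ relative to $\operatorname{supp}G$. The rest of $Y\cap\operatorname{supp}G$ has dimension $<d$. So $X_t\cap Q\subseteq O_Q$ a.e.

Now let $X$ be any upper bound, and put $E=(O_Q\cap Q)\setminus X$. Each point of $O_Q$ lies in a box $\beta$ with $E\cap\beta$ negligible. Thus the $L$-definable set $O_Q\cap\operatorname{supp}E$ has local dimension $<d$ everywhere, and so has dimension $<d$. By (2), $E$ is negligible. ∎

**Proposition 3.4.** There is a partition $\mathcal Q$ such that $\lambda_g$ and $gQ$ are $\mathcal Q$-regular for all $g\in G$ and $Q\in\mathcal Q$.

*Proof.* By Lemma 3.2 and compactness, there are a partition $\mathcal R$ and an $L_\emptyset$-definable family of maps $(F_w)$ such that every $\lambda_g$ agrees a.e. on each $R\in\mathcal R$ with some $F_w$. The sets
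$$E_{g,w}=\{x\in G:gx=F_w(x)\}$$
are $\mathcal R$-regular.

For $R\in\mathcal R$, let $R^*$ be the infimum of those $E_{g,w}$ that contain $R$ a.e. We may take $R^*$ to be $\emptyset$-definable and to contain $R$. Let $\mathcal Q$ be the partition generated by the sets $R^*$. Every $\lambda_g$ agrees a.e. on $R^*$ with some $F_w$, so it is $\mathcal Q$-regular.

Consequently, for $a\in G$, every set
$$aE_{g,w}=\{x:ga^{-1}x=F_w(a^{-1}x)\}$$
is $\mathcal Q$-regular. Translation by $a$ is an automorphism of the Boolean algebra, so $aR^*$ is the infimum of a definable family of such sets. By Lemma 3.3 it is $\mathcal Q$-regular. Each $aQ$ is a Boolean combination of the sets $aR^*$. ∎

### Construction of $\bar G$

Write $\mathcal Q=\{Q_1,\dots,Q_r\}$. Put $j(x)=(i,x)$ for $x\in Q_i$, and let
$$V=\bigcup_i\{i\}\times\operatorname{supp}Q_i.$$
By (2) and Proposition 3.4, Lemma 2.1 gives an embedding $\theta:G\to\operatorname{Bir}(V)$.

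By compactness, $\theta(G)$ lies in a single $L_\emptyset$-definable family of elements of $\operatorname{Bir}(V)$. By elimination of imaginaries, we identify this family with an $L_\emptyset$-definable set $D$. The map $\theta:G\to D$ is $\emptyset$-definable, because the ideal is definable in families.

By (III), the set $Y=D\cap\operatorname{cl}(\theta(G))$ is $L_\emptyset$-definable. Put
$$\bar G=\{\gamma\in\operatorname{Bir}(V):\dim(\gamma Y\triangle Y)<\dim Y\}.$$
This is a subgroup contained in $YY^{-1}$. So it is $L_\emptyset$-interpretable, and we may regard it as $L_\emptyset$-definable.

For $\gamma\in\theta(G)$, the $L$-definable sets $Y\cap\gamma Y$ and $Y\cap\gamma^{-1}Y$ contain $\theta(G)$. They are therefore dense in $Y$, hence thick in $Y$. Thus $\gamma\in\bar G$. This proves the first assertion of Theorem A, with a $\emptyset$-definable embedding.

## 4. The normal subgroup

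Regard $G$ as a subgroup of $\bar G$, and choose $f$ as in (1) for this copy of $G$. Give $\bar G$ its $L$-definable manifold topology, which makes it a topological group [Pi]. A *path* is an $L$-definable continuous map $[0,b]\to\bar G$.

**Lemma 4.1.** $G$ contains an $L$-definable set of dimension $k$.

*Proof.* Write a generic element of $G$ as $f(p,x)$. By (D), applied on $f(p,M^k)\cap\bar G$, there is an $L$-definable $Y\subseteq\bar G$ with $\dim Y=k$ and $\operatorname{ldim}(Y\setminus G)<k$. Put
$$S=\{g\in\bar G:\dim(Y\cap Yg^{-1})=k\}.$$
If $g\in S$, then some $y\in Y\cap Yg^{-1}$ has both $y$ and $yg$ in $G$. So $S\subseteq G$, and in particular $\dim S\le k$.

Let $Y$ be $L_B$-definable and take $(y,y')\in Y^2$ of rank $2k$ over $B$. Then $g=y^{-1}y'$ lies in $G$, so $\operatorname{rk}(g/B)\le k$. Additivity of rank gives $\operatorname{rk}(g/B)=\operatorname{rk}(y/Bg)=k$. Hence $g\in S$ and $\dim S=k$. ∎

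**Lemma 4.2.** Let $S\subseteq G$ be $L$-definable of dimension $k$. A path $\gamma$ lies in one left coset of $G$ if and only if $\dim(\operatorname{im}\gamma\cdot S)\le k$.

*Proof.* Necessity holds because cosets of $G$ have large dimension $k$.

Conversely, let all the data be $L_B$-definable. Take $t\notin\operatorname{dcl}(B)$ in the domain of $\gamma$, and $s\in S$ with $\dim(s/Bt)=k$. Then $\dim(t,\gamma(t)s/B)=k+1$, while $\dim(\gamma(t)s/B)\le k$. So $t\notin\operatorname{dcl}(B,\gamma(t)s)$. It follows that $\gamma(t)s\in\gamma(t')S$ for all $t'$ near $t$, and hence $\gamma(t')\in\gamma(t)SS^{-1}$ for all $t'$ near $t$.

This last property of $t$ is $L_B$-definable, so it holds outside a finite set. On each complementary open interval $I$, the coset $\gamma(t)G$ is locally constant. Open definable sets are $L$-definable, so the coset is constant on $I$.

If $t$ is an endpoint of $I$, then $\gamma(t)S$ lies in the closure of $\gamma(I)S$. The frontier of $\gamma(I)S$ has dimension $<k$, so $\gamma(t)S$ meets $\gamma(I)S$. Hence $\gamma(t)$ lies in the same coset. ∎

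Let $H$ be the set of endpoints of paths in $G$ that start at $1$. Taking pointwise products, inverses and conjugates of paths shows that $H$ is a normal subgroup of $G$. By Lemma 4.2, in each $L_\emptyset$-definable family of maps, being a path in $G$ starting at $1$ is an $L$-definable condition. So $H$ is $\bigvee$-definable in $L$.

Every $L$-definable subset of $\bar G$ is a finite union of definably path-connected sets [D2, Ch. 6, §3]. Lemma 4.2 therefore gives the following.

**Corollary 4.3.** Let $S$ be as in Lemma 4.2, and let $Y\subseteq\bar G$ be $L$-definable with $\dim(YS)\le k$. Then $Y$ is a finite union of $L$-definable sets, each contained in a left coset of $H$. In particular, $Y\cap G$ is $L$-definable. ∎

Taking $Y=S$ shows that $\dim H=k$, so we may choose $S\subseteq H$.

Let $X=G\cap f(P^{m+k})$, a small definable set. Given $g\in G$, let $gS$ be $L_B$-definable, and take $y=f(p,x)\in gS$ of rank $k$ over $B$. Then $\dim(x/Bp)=k$, so $f(p,x')\in gS$ for all $x'$ near $x$. Choosing $x'\in P^k$ shows that $X$ meets $gH$. Thus $G=XH$, and **Theorem A is proved**. ∎

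## 5. Semialgebraic groups are algebraic up to finitely many errors

In this section $\mathcal M$ is a real closed field. We use the Hrushovski–Pillay theorem [HP, Theorem A and Proposition 3.1], which holds over any real closed field: a semialgebraic group is semialgebraically locally isomorphic to $A(M)$, for a connected algebraic group $A$ over $M$ of the same dimension. We globalize it by monodromy. Related extension results appear in [Ba].

**Proposition 5.1.** Let $\bar G$ be a semialgebraic group. There are

- an algebraic group $A$ over $M$,
- a finitely generated abelian normal subgroup $\Lambda$ of $A(M)$ whose centralizer has finite index, and
- a finite-to-one semialgebraic map $s:\bar G\to A(M)$,

such that $\Phi=\{s(g)s(g')s(gg')^{-1}:g,g'\in\bar G\}$ is a finite subset of $\Lambda$.

*Proof.* First suppose that $\bar G$ is definably connected. We may assume its topology is induced from an affine space [D2, Ch. 10, (1.8)]. Regard $A(M)$, for $A$ as in the Hrushovski–Pillay theorem, as an affine Nash manifold with Nash group operations.

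Let $\varphi:O\to A(M)$ be the local isomorphism. It is continuous and injective on an open neighbourhood $O$ of $1$, and $\varphi(uv)=\varphi(u)\varphi(v)$ whenever $u,v,uv\in O$. Choose a symmetric open semialgebraic $O_1\ni1$ with $O_1^3\subseteq O$.

A *lift* of a path $\gamma:[0,1]\to\bar G$ on a subinterval is a semialgebraic map $\sigma$ into $A(M)$ such that, for each $t$,
$$\sigma(t')=\sigma(t)\,\varphi\big(\gamma(t)^{-1}\gamma(t')\big)\quad\text{for all $t'$ near $t$}.$$
Two lifts on the same interval differ by a constant left factor. Near any $t_0$, the maps
$$t\mapsto a\,\varphi\big(\gamma(t_0)^{-1}\gamma(t)\big),\qquad a\in A(M),\tag{3}$$
are lifts.

*Step 1: every path has a lift on $[0,1]$.* Let $\omega(t)$ be the derivative of $t'\mapsto\varphi(\gamma(t)^{-1}\gamma(t'))$ at $t'=t$. It exists wherever a local lift is differentiable. So the set where it is undefined is semialgebraic and locally finite, hence finite. After removing finitely many points, $[0,1]$ splits into open intervals on which $\omega$ is Nash.

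On a subinterval of one of these, a lift satisfies $\sigma'=\sigma\cdot\omega$, where the right side is left translation of a tangent vector. By induction $\sigma$ is $C^\infty$, hence Nash.

The maps (3) form a semialgebraic family. So for some fixed $e$, each coordinate $\sigma_i$ of a lift locally satisfies a nontrivial polynomial equation $q(t,\sigma_i(t))=0$ of degree at most $e$. By the identity theorem for Nash functions [BCR, §8.1], the equation holds on the whole subinterval. By cylindrical decomposition, continuous semialgebraic functions on intervals that satisfy such an equation lie in one semialgebraic family.

Hence all lifts of $\gamma$ on subintervals lie in one semialgebraic family. The set of $t$ such that $\gamma$ has a lift on $[0,t]$ is therefore semialgebraic. Gluing a local lift at its supremum shows that it is $[0,1]$.

*Step 2: holonomy.* Put $\operatorname{hol}(\gamma)=\sigma(0)^{-1}\sigma(1)$ for any lift $\sigma$. This is invariant under left translation of $\gamma$, multiplicative under concatenation, and inverted by reversal. By compactness, it is a semialgebraic function on each semialgebraic family of paths.

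If $\delta$ is a path in $O_1$, then $\sigma\cdot\varphi(\delta)$ lifts the pointwise product $\gamma\delta$. Thus
$$\operatorname{hol}(\gamma\delta)=\varphi(\delta(0))^{-1}\operatorname{hol}(\gamma)\,\varphi(\delta(1)).\tag{4}$$

Let $(\gamma_w)$ be a semialgebraic family of loops at $1$. Partition the parameter set into finitely many pieces over which $(w,t)\mapsto\gamma_w(t)$ is continuous [D2, Ch. 6, §2]. Nearby parameters in a piece give uniformly close loops. By (4), $\operatorname{hol}(\gamma_w)$ is locally constant on each piece, so it takes finitely many values.

For a loop $\gamma$ at $1$, apply this to the loops $u^{-1}\gamma u$ with $u\in O_1$. Their holonomies $\varphi(u)^{-1}\operatorname{hol}(\gamma)\varphi(u)$ are continuous in $u$, so they equal $\operatorname{hol}(\gamma)$ for $u$ near $1$. Thus $\operatorname{hol}(\gamma)$ commutes with a Zariski dense subset of $A$, and is central.

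*Step 3: the map $s$.* Choose a semialgebraic family of paths $\gamma_g$ from $1$ to $g$, with $\gamma_g$ inside $O$ for $g$ near $1$. Put $s(g)=\operatorname{hol}(\gamma_g)$, so that $s=\varphi$ near $1$.

The element $s(g)s(g')s(gg')^{-1}$ is the holonomy of the loop formed by $\gamma_g$, then $g\gamma_{g'}$, then the reverse of $\gamma_{gg'}$. By Step 2, $\Phi$ is finite and central. Let $\Lambda=\langle\Phi\rangle$.

An infinite fibre of $s$ would have a non-isolated point $g$. Then $s(gu)=s(g)$, and hence $\varphi(u)\in\Phi$, for infinitely many $u$ near $1$. This contradicts injectivity of $\varphi$.

*Step 4: the general case.* Let $F=\bar G/\bar G^0$. The Kaloujnine–Krasner embedding $\bar G\to\bar G^0\wr F$ is semialgebraic. Compose it with the map $\bar G^0\wr F\to A(M)\wr F$ that applies $s$ in each coordinate. The errors lie in $\Phi^F$, so the algebraic group $A\wr F$ and its subgroup $\Lambda^F$ are as required. ∎

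## 6. Producing a definable small group

**Proposition 6.1.** Let $E$ be a definable group, and let $\Lambda$ be a finitely generated abelian normal subgroup whose centralizer $C$ has finite index. Let $Y\subseteq E$ be a small definable set such that $\Gamma=Y\Lambda$ is a subgroup. Then there are a small definable group $K$ and a definable map $\eta:K\to\Gamma$ that induces a surjective homomorphism $K\to\Gamma/\Lambda$.

*Proof.* Call a subset of a $\bigvee$-definable group *bounded* if it is contained in a definable subset of that group. Call a subgroup *discrete* if its bounded subsets are finite. By saturation, the bounded subsets of $\Gamma$ are those covered by finitely many sets $Y\lambda$ with $\lambda\in\Lambda$. In particular, definable subsets of $\Gamma$ are small.

The group $C$ is definable, since $\Lambda$ is finitely generated. Let $Z$ be the intersection of $\Gamma$ with the centre of $C$, written additively. It is normal in $\Gamma$ and contains $\Lambda$. The set $Y_0=Y\cap Z$ is definable, $Z=Y_0+\Lambda$, and every bounded subset of $Z$ is covered by finitely many translates of $Y_0$.

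*Step 1: a lattice in $Z$.* This step adapts Pontryagin's argument for locally compact groups; compare [EP] and [Fi].

Let $\Lambda_0\cong\mathbb Z^r$ be a discrete torsion-free subgroup of $\Lambda$ of maximal rank. We claim that for each $\lambda\in\Lambda$, the group $\mathbb Z\lambda$ is bounded modulo $\Lambda_0$. This is clear if $n\lambda\in\Lambda_0$ for some $n\ne0$.

Otherwise $\Lambda_0\oplus\mathbb Z\lambda$ is not discrete. Since $\Lambda_0$ is discrete, there is a bounded $D\supseteq Y_0$ with $n\lambda\in D+\Lambda_0$ for infinitely many $n$. So
$$T=\{n\in\mathbb Z:n\lambda\in D-D+\Lambda_0\}$$
is infinite and symmetric. Cover $D-D+D-D$ by finitely many translates $z_i+D$. If $n\lambda$ and $n'\lambda$ both lie in $z_i+D+\Lambda_0$, then $n-n'\in T$. Hence $T+T\subseteq T+[-c,c]$ for some integer $c$.

Fix $t\in T$ with $t>c$. For every $u\in T$ there is $u'\in T$ with $u<u'\le u+t+c$. So $T$ has bounded gaps, which proves the claim. Summing over generators of $\Lambda$ gives $Z=Y_1+\Lambda_0$ for some bounded $Y_1$.

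*Step 2: measuring boundedness.* Choose $q:Z\to\Lambda_0=\mathbb Z^r$ with $z-q(z)\in Y_1$. By discreteness, $q(z+z')-q(z)-q(z')$ takes finitely many values. Therefore
$$\ell(z)=\lim_{i\to\infty}2^{-i}q(2^iz)$$
defines a homomorphism $Z\to\mathbb R^r$ at bounded distance from $q$, and $\ell$ is the identity on $\Lambda_0$. A subset of $Z$ is bounded exactly when its $q$-image is finite, that is, when its $\ell$-image is bounded.

*Step 3: a normal lattice.* The subgroup $\Lambda_0$ need not be normal in $\Gamma$, so we enlarge $\Gamma$. The group $\Gamma$ acts on $Z$ through the finite group $F=\Gamma/(\Gamma\cap C)$. Put $n=|F|$, and let $F$ act on $Z^F$ by $(ay)(b)=y(ba)$. The homomorphisms
$$\iota(z)=(bz)_{b\in F},\qquad \operatorname{tr}(y)=\sum_{b\in F}b^{-1}y(b)$$
are $F$-equivariant, and $\operatorname{tr}\iota(z)=nz$.

Let $W=\ker\operatorname{tr}$ and $\Gamma^+=W\rtimes\Gamma$. This is a $\bigvee$-definable group whose definable subsets are small. It has the abelian normal subgroup $W\times Z$, and $\Gamma^+=Y\cdot(W\times Z)$. Define
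$$\psi:Z^F\to W\times Z,\qquad\psi(y)=(ny-\iota\operatorname{tr}y,\ \operatorname{tr}y),$$
and put $\Delta=\psi(\Lambda_0^F)$. The map $\psi$ is equivariant, and $F$ merely permutes the coordinates of $\Lambda_0^F$. So $\Delta$ is normal in $\Gamma^+$.

Define a homomorphism $\mu:W\times Z\to\mathbb R^{rn}$ by applying $\ell$ to each coordinate of $w+\iota z$. A subset of $W\times Z$ is bounded exactly when its $\mu$-image is bounded. Indeed, if $w+\iota z$ stays bounded, then so does its trace $nz$. By Step 2 so does $z$, and therefore so does $w$. The converse is clear.

We have $\mu\psi(y)=n\,(\ell(y(b)))_{b\in F}$. So $\mu$ maps $\Delta$ isomorphically onto the lattice $n\mathbb Z^{rn}$. It follows that $\Delta$ is discrete, and that $\Gamma^+=D\Delta$ for some definable $D\subseteq\Gamma^+$.

*Step 4: the quotient.* The sets $D^{-1}D\cap\Delta$ and $D^{-1}DD\cap\Delta$ are finite. So congruence modulo $\Delta$ is definable on $D$ and has finite classes, and multiplication modulo $\Delta$ is definable on $D$. Taking lexicographically least representatives realizes $\Gamma^+/\Delta$ as a small definable group $K\subseteq D$.

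The projection $\Gamma^+\to\Gamma$ is surjective and sends $\Delta$ into $\Lambda$. Let $\eta$ be its restriction to $K$. ∎

## 7. Proof of Theorem B

Take $G\le\bar G$, $H$ and $X$ from Theorem A. By saturation, $G=XH_0$ for some $L$-definable $H_0\subseteq H$.

### Real closed fields

Take $A,\Lambda,s,\Phi$ from Proposition 5.1. The map $g\mapsto s(g)\Lambda$ is a homomorphism. So $G'=s(G)\Lambda$ is a group, and $H'=s(H)\Lambda$ is a normal subgroup of it. The group $H'$ is $\bigvee$-definable in $L$. It has dimension $k$ because $s$ is finite-to-one.

*An algebraic subgroup attached to $H$.* Call a semialgebraic subset of $A(M)$ *irreducible* if its Zariski closure in $A(M[\sqrt{-1}])$ is irreducible. Every semialgebraic set is a finite union of irreducible ones, and Zariski closure preserves dimension. Choose an irreducible $Y\subseteq H'$ of dimension $k$ with $1\in Y$, and let $A_1$ be its Zariski closure.

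Let $Y'\subseteq H'$ be irreducible with $1\in Y'$. The Zariski closure of $YY'\subseteq H'$ is irreducible, has dimension at most $k$, and contains $A_1$. So it equals $A_1$, and $Y'\subseteq A_1$.

Taking $Y'=Y^{-1}$ shows that $A_1$ is a subgroup. Taking conjugates of $Y$ shows that $G'$ normalizes it. Put $N=A_1\cap A(M)$. Translating irreducible pieces to the identity shows that every semialgebraic subset of $H'$ lies in finitely many left cosets of $N$.

*The groups $K$ and $U$.* Let $E$ be the quotient by $N$ of the normalizer of $N$ in $A(M)$. This is a semialgebraic group. Let $\Lambda_E$ be the image of $\Lambda$ in $E$, and let $\rho:G\to E$ be the map induced by $s$.

We have $s(G)\subseteq\Phi^{-1}s(X)s(H_0)$, and $s(H_0)$ has finite image in $E$. So $\rho(G)$ is small. Apply Proposition 6.1 to $\Gamma=\rho(G)\Lambda_E$ to obtain $K$ and $\eta$, and put
$$U=\{(g,x)\in G\times K:\eta(x)^{-1}\rho(g)\in\Lambda_E\}.$$
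This is the fibre product of the two surjective homomorphisms $G\to\Gamma/\Lambda_E$ and $K\to\Gamma/\Lambda_E$. It is a countable union of definable sets, and it projects onto both $G$ and $K$. Let $\tau$ be the projection to $G$. Its kernel lies in $\{1\}\times K$.

*The kernel of $U\to K$.* This kernel is naturally $\mathcal B=G\cap H^+$, where $H^+=s^{-1}(N\Lambda)$. The set $H^+$ is a subgroup of $\bar G$. It is the union of the countably many semialgebraic sets $s^{-1}(N\lambda)$, each of dimension at most $k$.

By saturation, $Y\subseteq s(H_1)\Phi_1$ for some semialgebraic $H_1\subseteq H$ and some finite $\Phi_1\subseteq\Lambda$. So
$$S=H_1\cap s^{-1}(Y\Phi_1^{-1})$$
is a semialgebraic subset of $\mathcal B$ of dimension $k$.

For each $\lambda\in\Lambda$, the set $s^{-1}(N\lambda)\,S$ lies in $H^+$, so it has dimension at most $k$. By Corollary 4.3, $s^{-1}(N\lambda)\cap G$ is semialgebraic. Thus $\mathcal B$ is $\bigvee$-definable in $L$ and has dimension $k$. This proves the Conjecture when $\mathcal M$ is a real closed field.

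### Groups over $P$ in a dense pair

Here the parameters named in Section 3 can be taken from $P$, so $P$ remains $\operatorname{dcl}$-closed. The group $\bar G\subseteq M^n$ and the map $f$ of Section 4 are $L_\emptyset$-definable. Hence $K=G\cap P^n$ is a small definable subgroup containing $X$, and $G=HK$.

Take $U=H\rtimes K$, $\mathcal B=H$ and $\tau(h,x)=hx$. ∎
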